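\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}

\title[A sub-Riemannian Bishop--Gromov theorem]{The generalized curvature-dimension inequality and Bishop--Gromov monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a symmetric, locally subelliptic diffusion operator which satisfies the generalized curvature-dimension inequality CD$(\rho_1,\rho_2,\kappa,m)$ with $\rho_1\ge0$. Baudoin, Bonnefont and Garofalo proved that the associated sub-Riemannian balls are doubling. Under the same hypotheses we prove the Bishop--Gromov theorem: $\mu(B(x,r))/r^N$ is nonincreasing in $r$. The exponent $N$ is bounded by a polynomial in $m$ and $\kappa/\rho_2$, and tends to the Riemannian value $m$ as $\kappa/\rho_2\to0$. The result extends to neighborhoods of arbitrary compact sets and to negative curvature. The main ingredient is a rate of convergence for the Riemannian approximations of the distance, obtained by optimal transport along two commuting Hamiltonian flows.
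\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric measure space $(X,d,\mu)$ satisfies the \emph{Bishop--Gromov inequality} with exponent $N$ if
\begin{equation}\label{bg}
\mu(B(x,R))\le \Big(\frac Rr\Big)^N\mu(B(x,r)),\qquad x\in X,\quad 0<r\le R.
\end{equation}
This is stronger than the doubling condition, which amounts to \eqref{bg} with an additional constant factor. The difference lies in thin annuli. In a doubling length space the annulus $B(x,r)\setminus B(x,(1-t)r)$ carries a fraction at most $Ct^\alpha$ of the ball, for some small $\alpha>0$, see \cite{CM}, \cite{Bu}. Inequality \eqref{bg} gives the optimal power $\alpha=1$, and hence a bound on the perimeter of every ball.

The model case is a complete Riemannian manifold with Ric $\ge0$, where $N$ is the dimension. In sub-Riemannian geometry the usual route to \eqref{bg} is the measure contraction property. This is known for Heisenberg groups \cite{J}, for Sasakian manifolds and H-type foliations under curvature bounds \cite{AL}, \cite{LLZ}, \cite{Lee}, \cite{BGKT}, \cite{BGRV}, and for compact analytic structures of step two \cite{BR}. It can fail for smooth structures of step two \cite{RZ}. The aim of this paper is to derive \eqref{bg} directly from the curvature-dimension inequality of Baudoin and Garofalo \cite{BG}.

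Our setting is that of \cite{BBG}. Thus $\M$ is a smooth connected manifold with a smooth measure $\mu$, and $L$ is a smooth, locally subelliptic, nonpositive diffusion operator, symmetric with respect to $\mu$, with $L1=0$. We write $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$, and $d$ for the associated sub-Riemannian distance. A second smooth, symmetric, nonnegative first-order bilinear form $\Gamma^Z$, obeying the Leibniz rule, is given. With $\Gamma(f)=\Gamma(f,f)$ and $\Gamma^Z(f)=\Gamma^Z(f,f)$, set
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad \Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
\]

\begin{definition}[\cite{BG}]
Given $\rho_1\in\R$, $\rho_2>0$, $\kappa\ge0$ and $m>0$, the inequality \emph{CD}$(\rho_1,\rho_2,\kappa,m)$ is the requirement that
\[
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1m(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f)
\]
for all $f\in C^\infty(\M)$ and $\nu>0$.
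\end{definition}

Of the five standing hypotheses of \cite{BBG} we need three. We keep their labels and assume them throughout.
\begin{itemize}
\item[(H.1)] There are $h_k\in C_0^\infty(\M)$ with $h_k\nearrow1$ and $\|\Gamma(h_k)\|_\infty+\|\Gamma^Z(h_k)\|_\infty\to0$.
\item[(H.2)] $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all $f\in C^\infty(\M)$.
\item[(H.4)] Any two points are joined by a subunit curve.
\end{itemize}
The letters $C,c$ always denote positive \emph{absolute} constants. We put
\[
K=\frac{\kappa}{\rho_2},\qquad D=m\Big(1+\frac{3K}2\Big),\qquad E_r=\{y\in\M\mid d(y,E)<r\}.
\]

The main theorem of \cite{BBG} states that, when $\rho_1\ge0$, the doubling condition and the $L^2$ Poincar\'e inequality hold at all scales. Our main result strengthens the first of these conclusions.

\begin{theorem}\label{T:main}
Assume \emph{CD}$(\rho_1,\rho_2,\kappa,m)$ with $\rho_1\ge0$. There is $N=N(m,K)$ such that, for every nonempty compact set $E\subset\M$,
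\begin{equation}\label{mono}
r\longmapsto \frac{\mu(E_r)}{r^N}\quad\text{is nonincreasing on }(0,\infty).
\end{equation}
In particular, \eqref{bg} holds. The exponent satisfies
\begin{equation}\label{Nbound}
N\le C\big(m+(mK)^2D\ln(2D)\big)\le CD^3\ln(2D),
\end{equation}
and $N(m,K)\to N(m,0)=m$ as $K\to0$. Moreover,
\begin{equation}\label{dbl}
\mu(E_{2r})\le 2^{CD}\mu(E_r),\qquad r>0.
\end{equation}
\end{theorem}

For $\kappa=0$ we recover the classical theorem with its sharp exponent. For neighborhoods of sets in $\R^n$, \eqref{mono} goes back to Kneser \cite{Kn}. The remaining values of $\rho_1$ are covered by the next statement.

\begin{theorem}\label{T:neg}
Assume \emph{CD}$(\rho_1,\rho_2,\kappa,m)$ with $\rho_1<0$. There is $N$ satisfying \eqref{Nbound} such that, for every nonempty compact set $E$ and $0<r\le R$,
\[
\mu(E_R)\le\Big(\frac Rr\Big)^Ne^{4N\sqrt{|\rho_1|}\,(R-r)}\mu(E_r).
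\]
\end{theorem}

Let us compare this with what is known under the same hypotheses. The doubling property was extended to $\rho_1<0$ in \cite{BBGM}. Recently Baudoin and Yang \cite{BY2} proved the $L^1$ Poincar\'e inequality. Their Theorem A, combined with the Li--Yau inequality of \cite{BG}, also gives $\mu(B(x,R))\le C(m,K)(R/r)^D\mu(B(x,r))$ for $\rho_1\ge0$. All these volume estimates carry a constant factor, and so they do not give \eqref{bg} with any exponent.

Theorem \ref{T:main} applies to the sub-Riemannian manifolds with transverse symmetries of \cite{BG}, and to the totally geodesic foliations of Yang--Mills type of \cite{BKW}, when their horizontal Ricci curvature is nonnegative. Only the bounds on the torsion that define $\kappa$ and $\rho_2$ enter the exponent. No sectional curvature bound, H-type condition or analyticity is required.

We now describe the proof, which makes no use of the heat semigroup. We first show that $\Gamma+\nu\Gamma^Z$ always defines a Riemannian metric; let $d_\nu$ be its distance. At unit scale, and up to constants depending on the parameters, we prove
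\begin{equation}\label{two}
Ld_\nu^2\lesssim\nu^{-1/3},\qquad 0\le d^2-d_\nu^2\lesssim\sqrt{\nu\ln(1/\nu)}.
\end{equation}
The first bound blows up as $\nu\to0$, but the product of the two tends to zero like a power of $\nu$. This allows us to pass from each scale to the next with a summable loss, much as in Hopf's lemma for $C^{1,\alpha}$ domains.

Comparison theorems for $Ld_\nu$ on foliations appear in \cite{BGKT} and \cite{BY1}. To reach the power $1/3$ we use the principle that commuting Hamiltonians have commuting Hopf--Lax semigroups, see \cite{BT}, \cite{Z}. The same Riccati argument gives only $d^2-d_\nu^2\lesssim\nu^{1/3}$, which just fails to be enough. The improvement in \eqref{two} is the central point of the paper. We obtain it by integrating $\Gamma_2^Z$ over a two-parameter family of transport maps, using the Jacobian equation of \cite{CMS}.

\section{Comparison inequalities for the approximating metrics}

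\subsection{Framework}\label{SS:frame}

We regard $\Gamma$ and $\Gamma^Z$ as quadratic forms on $T^*\M$, and denote by $\pi:T^*\M\to\M$ the projection. The function $Lf$ is the $\mu$-divergence of the vector field $\Gamma(f,\cdot)$. A vector $v$ is subunit if $\langle p,v\rangle^2\le\Gamma(p)$ for all $p$, and $d(x,y)$ is the infimum of the durations of subunit curves from $x$ to $y$. Locally such a curve solves $\gamma'=\sum a_i(t)X_i(\gamma)$, where the $a_i$ are bounded and the $X_i$ are Lipschitz vector fields with values in the range of $\Gamma$; see \cite[Section 2.1]{BBG}.

Replacing $\Gamma^Z$ by $\rho_2\Gamma^Z$ turns $(\rho_2,\kappa)$ into $(1,K)$. Replacing $(L,\Gamma^Z)$ by $(r^2L,r^4\Gamma^Z)$ turns $d$ into $d/r$ and $\rho_1$ into $r^2\rho_1$, and leaves the other parameters unchanged; we call this \emph{scaling}. Also, $\kappa$ may always be increased. We therefore assume, until the end of Section \ref{S:vol}, that $K>0$, $0\le\rho\le1$, and
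\begin{equation}\label{cd}
\Gamma_2(f)+\sigma\Gamma_2^Z(f)\ge\frac1m(Lf)^2-\Big(\rho+\frac K\sigma\Big)\Gamma(f)+\Gamma^Z(f),\qquad\sigma>0.
\end{equation}
Letting $\sigma\to\infty$ gives $\Gamma^Z_2\ge0$. Taking $f=g^2$ at a point where $g=0$ and $\Gamma(g)>0$, and letting $\sigma\to0$, gives $m\ge1$.

\subsection{Preliminary results}

The hypotheses do not say that $\Gamma+\Gamma^Z$ is nondegenerate, but they imply it. For the related case $\Gamma^Z=0$ see \cite{RS}.

\begin{lemma}\label{L:riem}
For every $\nu>0$ the form $\Gamma+\nu\Gamma^Z$ is dual to a complete Riemannian metric $g_\nu$. Its distance $d_\nu$ increases to $d$ as $\nu\searrow0$.
\end{lemma}

\begin{proof}
Let $G=\Gamma+\Gamma^Z$. By \eqref{cd}, the bilinear form $Q$ associated with $\Gamma_2+\Gamma_2^Z+(\rho+K)\Gamma$ is nonnegative at each point. Let $f\in C_0^\infty(\M)$ and $W_f=\Gamma(f,\cdot)$. At a point where the smooth function $g$ vanishes,
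\begin{align*}
Q(f,g^2)&=2\Gamma(g,G(f,g))-G(f,\Gamma(g))\\
&=2G(g,\Gamma(f,g))-\Gamma(f,G(g))=-(\mathcal L_{W_f}G)(dg,dg),
\end{align*}
where $\mathcal L$ is the Lie derivative. The first equality follows from the Leibniz rule, and the second is the polarization of (H.2). The same computation gives $Q(g^2,g^2)=4G(g)\Gamma(g)\le4G(g)^2$ at that point. The Cauchy--Schwarz inequality now yields
\[
|(\mathcal L_{W_f}G)(p,p)|\le2\sqrt{Q(f,f)}\,G(p),\qquad p\in T^*\M.
\]
By Gronwall's lemma the flow of $W_f$ preserves the kernel of $G$, and hence its range $\mathcal R\subset T\M$.

By the orbit theorem \cite{Su}, each orbit $O$ of the family $\{W_f\}$ is a connected immersed submanifold, whose tangent spaces are spanned by the push-forwards of the $W_f$ under compositions of their flows. Thus, along $O$,
\[
\operatorname{range}\Gamma\subset TO\subset\mathcal R.
\]
In particular the Lipschitz fields $X_i$ are tangent to the orbits. By uniqueness for ordinary differential equations, a subunit curve stays locally, and hence globally, in one orbit. So (H.4) gives $O=\M$. Therefore $\mathcal R=T\M$, and $g_\nu$ is a Riemannian metric.

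By (H.1), each $d_\nu$-ball lies in the support of some $h_k$, so $g_\nu$ is complete. Clearly $d_\nu\le d$, and $d_\nu$ increases as $\nu$ decreases. As $\nu\to0$, unit speed minimizing $g_\nu$-geodesics from $x$ to $y$ subconverge to a curve of duration $\lim d_\nu(x,y)$. This curve has $g_{\nu'}$-speed at most one for every $\nu'>0$, so it is subunit. Hence $d\le\lim d_\nu$.
\end{proof}

For $a=(s,t)\in\R^2$ let
\[
H_a=\tfrac12(s\Gamma+t\Gamma^Z),
\]
and let $\Phi_a$ be the time-one map of the Hamiltonian flow of $H_a$. Hypothesis (H.2) says that the Poisson bracket of $\Gamma$ and $\Gamma^Z$ vanishes. These flows therefore preserve both $\Gamma$ and $\Gamma^Z$, they are complete by Lemma \ref{L:riem}, and $\Phi_{a+a'}=\Phi_a\circ\Phi_{a'}$.

For $a\in(0,\infty)^2$ let $c_a=d_{t/s}^2/(2s)$, which is the minimal energy for the metric dual to $2H_a$. We call $p\in T_x^*\M$ \emph{$a$-minimizing} from $x$ to $y$ if $\pi\Phi_a(p)=y$ and $H_a(p)=c_a(x,y)$.

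\begin{lemma}\label{L:comp}
Let $a,a'\in(0,\infty)^2$ and $x,y\in\M$.
\begin{itemize}
\item[(i)] $c_{a+a'}(x,y)=\min_z\,[c_a(x,z)+c_{a'}(z,y)]$.
\item[(ii)] If $z$ attains this minimum, $p$ is $a$-minimizing from $x$ to $z$, and $q$ is $a'$-minimizing from $z$ to $y$, then $q=\Phi_a(p)$.
\item[(iii)] If $p$ is $(a+a')$-minimizing from $x$ to $y$, then $p$ is $a$-minimizing, $\Phi_a(p)$ is $a'$-minimizing, and $\pi\Phi_a(p)$ attains the minimum.
\end{itemize}
\end{lemma}

\begin{proof}
The minimum is attained by completeness, and (ii) is the first variation formula at $z$. In the situation of (ii) we have $y=\pi\Phi_{a+a'}(p)$, and the minimum equals $H_a(p)+H_{a'}(p)\ge c_{a+a'}(x,y)$. Conversely, for $p$ as in (iii) and $z=\pi\Phi_a(p)$,
\[
c_a(x,z)+c_{a'}(z,y)\le H_a(p)+H_{a'}(p)=c_{a+a'}(x,y).
\]
This proves (i). Equality must then hold in the last display, which gives (iii).
\end{proof}

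We shall also use the following remark. Since $(\nu/\nu')d_\nu^2\le d_{\nu'}^2\le d_\nu^2$ for $\nu\le\nu'$, the function $\nu\mapsto d_\nu(x,y)^2$ is locally Lipschitz. Let $p$ be $(1,\nu)$-minimizing from $x$ to $y$, with geodesic $\gamma$. The smooth function $\nu'\mapsto\int_0^1g_{\nu'}(\gamma',\gamma')$ touches $d_{\nu'}(x,y)^2$ from above at $\nu'=\nu$, and its derivative there is $-\Gamma^Z(p)$. Hence
\begin{equation}\label{dnu}
-\partial_\nu d_\nu(x,y)^2=\Gamma^Z(p)\qquad\text{for a.e. }\nu.
\end{equation}

\subsection{Riccati inequalities}

Fix $p\in T^*\M$ and a Lagrangian subspace $\Lambda$ of $T_p(T^*\M)$, and write
\[
X=\Gamma(p),\qquad Y=\Gamma^Z(p),\qquad z_a=\pi\Phi_a(p).
\]
Call $a$ \emph{regular} if $d(\pi\Phi_a)$ is injective on $\Lambda$. Choose a Lagrangian submanifold tangent to $\Lambda$ at $p$. For regular $a$, its image under $\Phi_a$ is, near $\Phi_a(p)$, the graph of $d\varphi_a$ for a smooth function $\varphi_a$. We set $h(a)=L\varphi_a(z_a)$.

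If $a=0$ is regular, then $\Lambda$ is identified with $T_{z_0}\M$. In that case we let $j(a)\ge0$ be the Jacobian, with respect to $\mu$, of $d(\pi\Phi_a)|_\Lambda:T_{z_0}\M\to T_{z_a}\M$. It is continuous on $\R^2$.

\begin{lemma}
On the open set of regular $a=(s,t)$ we have $\partial_th\le0$ and
\begin{equation}\label{ric}
\partial_sh+\sigma\partial_th\le-\frac{h^2}m+\Big(\rho+\frac K\sigma\Big)X-Y,\qquad\sigma>0.
\end{equation}
When $j$ is defined, we also have $\partial_s\ln j=h$ on this set.
\end{lemma}

\begin{proof}
Up to functions of $a$ alone, the Hamilton--Jacobi equations $\partial_s\varphi_a=-\frac12\Gamma(\varphi_a)$ and $\partial_t\varphi_a=-\frac12\Gamma^Z(\varphi_a)$ hold. Also $\partial_sz_a=\Gamma(\varphi_a,\cdot)$ and $\partial_tz_a=\Gamma^Z(\varphi_a,\cdot)$. Therefore
\[
\partial_sh=-\Gamma_2(\varphi_a)(z_a),\qquad\partial_th=-\Gamma_2^Z(\varphi_a)(z_a).
\]
Since $X$ and $Y$ are conserved, \eqref{cd} gives the inequalities. The last assertion is Liouville's formula, because $\operatorname{div}_\mu\Gamma(\varphi_a,\cdot)=L\varphi_a$.
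\end{proof}

From now on $E$ is a nonempty compact set, and
\[
u=\tfrac12d(\cdot,E)^2,\qquad u_\nu=\tfrac12d_\nu(\cdot,E)^2.
\]
For $0<\beta\le m$ and $0<\tau\le1$ we define
\begin{equation}\label{par}
\nu(\tau)=\frac{K\tau^3}\beta,\qquad\theta=\frac{mK}\beta,\qquad m_\beta=m+\frac{\beta+\rho}3\le2m.
\end{equation}
The choice $\beta=m$ suffices for everything except the limit $K\to0$.

\begin{proposition}\label{P:comp}
Let $\nu=\nu(\tau)$. Then
\begin{equation}\label{gap0}
1+d^2\le e^{30\theta\tau}(1+d_\nu^2)\qquad\text{on }\M\times\M.
\end{equation}
On $\{u_\nu<\frac12\}$ we have, in the sense of distributions and almost everywhere respectively,
\begin{equation}\label{lap}
Lu_\nu\le\frac{m_\beta}\tau,\qquad 2u_\nu-20\theta\tau\le\Gamma(u_\nu)\le1.
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ be $(1,\nu)$-minimizing from $x$ to $y$, so that $X+\nu Y=d_\nu(x,y)^2$. The idea is to spend all of the time $\nu$ of the second flow during the last $\tau$ units of time of the first. Put $\sigma=\nu/\tau$, so that $K/\sigma=\beta/\tau^2$. By Lemma \ref{L:comp}(iii), the curve
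\[
\lambda\longmapsto\pi\Phi_{(1,\nu)-\lambda(1,\sigma)}(p),\qquad0\le\lambda<\tau,
\]
is a minimizing $g_\sigma$-geodesic starting at $y$. Fix $0<\tau'<\tau$, let $z$ be its point with $\lambda=\tau'$, and put $a'=\tau'(1,\sigma)$ and $a=(1,\nu)-a'$. Then $y$ is not in the $g_\sigma$-cut locus of $z$. Hence
\[
\psi=c_a(x,z)+c_{a'}(z,\cdot)
\]
is smooth near $y$, and by Lemma \ref{L:comp} it touches $c_{(1,\nu)}(x,\cdot)$ from above at $y$.

Apply \eqref{ric} to the covector $\Phi_a(p)$, with $\Lambda$ tangent to the fiber $T^*_z\M$. The points $\lambda(1,\sigma)$, $0<\lambda\le\tau'$, are regular. Along them
\[
h'(\lambda)\le-\frac{h^2}m+\omega,\qquad\omega=\Big(\rho+\frac\beta{\tau^2}\Big)X-Y,\qquad h(\tau')=L\psi(y).
\]
Thus $(w^2h)'\le m(w')^2+\omega w^2$ for every Lipschitz function $w$. We integrate this for functions $w$ that vanish near $0$ and approximate $\lambda/\tau'$, respectively $\sin(\pi\lambda/\tau')$. The result is
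\begin{equation}\label{both}
L\psi(y)\le\frac m{\tau'}+\frac{\omega\tau'}3,\qquad-\omega\le\frac{\pi^2m}{\tau'^2}.
\end{equation}
Letting $\tau'\to\tau$ in the second inequality, and using $\beta\le m$ and $m\ge1$, we find
\begin{equation}\label{nuY}
\nu Y\le\pi^2\theta\tau+2\theta\tau X\le10\,\theta\tau\,(1+d_\nu(x,y)^2).
\end{equation}
By \eqref{dnu}, this gives $-\partial_\tau\ln(1+d_{\nu(\tau)}^2)\le30\theta$ for a.e. $\tau$. Integration from $0$ proves \eqref{gap0}.

The function $u_\nu$ is locally semiconcave. It is therefore twice differentiable almost everywhere, and the singular part of its distributional Hessian is nonpositive. Let $y\in\{u_\nu<\frac12\}$ be a point of twice differentiability, and let $x\in E$ be $d_\nu$-nearest to $y$. Then $\psi$ touches $u_\nu$ from above at $y$. Hence $\Gamma(u_\nu)(y)=X=2u_\nu(y)-\nu Y\le1$ and $Lu_\nu(y)\le L\psi(y)$. Now \eqref{lap} follows from \eqref{both} and \eqref{nuY}.
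\end{proof}

By \eqref{gap0}, $d_\nu\to d$ locally uniformly. In particular, $d$-balls are open; they are relatively compact because $d\ge d_1$.

\section{Volume monotonicity}\label{S:vol}

The goal of this section is the following estimate of the boundary layer of $E_1=\{u<\frac12\}$. Let $\ve_0\le1/64$ be a small absolute constant, to be fixed in the proof. For a given $\beta$, call $(\ve,\tau)\in(0,\ve_0]\times(0,1]$ \emph{admissible} if
\begin{equation}\label{adm}
\theta^2mD\,\tau\ln\frac m{\ve\tau}\le\ve^4.
\end{equation}

\begin{theorem}\label{T:layer}
Assume $\rho\le1/16$. Let $(\ve,\tau)$ be admissible, and put $s_i=64^{-i}\ve\tau/m$. Then, for all $i\ge0$,
\[
\mu\big(\{\tfrac12-s_i\le u<\tfrac12\}\big)\le(1+C\ve)\frac{m_\beta}\tau\,s_i\,\mu(E_1).
\]
\end{theorem}

\subsection{Sublevel sets and volume doubling}

We begin by converting \eqref{lap} into information on volumes.

\begin{lemma}\label{L:level}
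Let $\nu=\nu(\tau)$, $b=m_\beta/\tau$ and $v(\lambda)=\mu(\{u_\nu<\lambda\})$. Suppose that $\Gamma(u_\nu)\ge\gamma>0$ a.e. on $\{\lambda_0<u_\nu<\frac12\}$. Then $v$ is absolutely continuous on $(\lambda_0,\frac12]$, and for a.e. $\lambda<\lambda'$ in this interval
\[
v'(\lambda)\le\frac b\gamma\,v(\lambda),\qquad v'(\lambda')\le\frac1\gamma\, e^{b(\lambda'-\lambda)/\gamma}\,v'(\lambda).
\]
\end{lemma}

\begin{proof}
Let $F$ be the image of the measure $\Gamma(u_\nu)\mu$ under $u_\nu$. Test $Lu_\nu\le b$ against $\chi(u_\nu)$, where $0\le\chi\in C_0^\infty((-\infty,\frac12))$. This gives $-\int\chi'\,dF\le b\int\chi\,dv$, that is, $F'\le bv'$ as distributions on $(-\infty,\frac12)$. So $F-bv$ is a nonincreasing function. It vanishes on $(-\infty,0)$, whence $F\le bv$.

On $(\lambda_0,\frac12)$ we have $\gamma v'\le F\le v'$ as measures. This gives the absolute continuity and the first inequality. It also gives $F'\le(b/\gamma)F$, and the second inequality follows.
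\end{proof}

\begin{proposition}\label{P:dbl}
If $r^2\rho\le1$, then $\mu(E_r)\le2^{CD}\mu(E_{r/2})$.
\end{proposition}

\begin{proof}
By scaling we may take $r=1$. Choose $\beta=m$ and $\tau=c/(1+K)$, so that $\theta\tau\le c$ and $b\le CD$. If $c$ is small, \eqref{lap} allows us to use Lemma \ref{L:level} with $\lambda_0=\gamma=1/32$. Thus $v(\frac12)\le2^{CD}v(\frac1{16})$. Finally $E_1\subset\{u_\nu<\frac12\}$, while $\{u_\nu<\frac1{16}\}\subset E_{1/2}$ by \eqref{gap0}.
\end{proof}

\subsection{Rate of convergence of the distances}

The next step is the improvement of \eqref{gap0} announced in \eqref{two}. We need the following results of McCann \cite{Mc} and of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite[Theorem 4.2]{CMS}, stated for the complete manifold $(\M,g_\nu)$ and the cost $c_{(1,\nu)}=d_\nu^2/2$.

Let $A,A'$ be nonempty bounded open sets, and let $\alpha,\alpha'$ be the normalized restrictions of $\mu$ to them. There are a locally semiconvex function $\varphi$, defined near $\overline A$, and a set $A_0\subset A$ of full measure, such that $T(z)=\pi\Phi_{(1,\nu)}(d\varphi(z))$ maps $A_0$ into $A'$ and transports $\alpha$ optimally to $\alpha'$. Moreover, for each $z\in A_0$:
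\begin{itemize}
\item[(T1)] $\varphi+c_{(1,\nu)}(\cdot,T(z))$ attains its minimum at $z$, and $d\varphi(z)$ is $(1,\nu)$-minimizing;
\item[(T2)] $\varphi$ has a Hessian at $z$, which gives both the second-order expansion of $\varphi$ and the differential of $d\varphi|_{A_0}$ at $z$;
\item[(T3)] the $\mu$-Jacobian of $T$ at $z$, computed from this Hessian, equals $\mu(A')/\mu(A)$.
\end{itemize}

\begin{theorem}\label{T:gap}
Assume $\rho\le1/16$, and let $\nu_0>0$ be such that $1+d^2\le1.01\,(1+d_{\nu_0}^2)$ on $\M\times\M$. If $d_{\nu_0}(x,y)\le1$ and $0<\delta\le1/4$, then
\[
d(x,y)^2-d_{\nu_0}(x,y)^2\le C\Big(\delta+m\nu_0+\sqrt{KD\nu_0\ln(1/\delta)}\Big).
\]
\end{theorem}

\begin{proof}
Take $A=B(x,\delta)$ and $A'=B(y,\delta)$, the balls being those of $d$. Fix $0<\nu\le\nu_0$, and let $\varphi,T,A_0$ be as above. For $z\in A_0$ let $p=d\varphi(z)$, and let $\Lambda$ be the graph of the Hessian of $\varphi$ at $z$. This defines $X,Y,h,j$, which now depend on $z$. Put
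\[
T_a(z)=\pi\Phi_a(d\varphi(z)),\qquad\mathcal U=(0,1)\times(0,\nu).
\]
For $a\in\mathcal U$ we write $a'=(1,\nu)-a$.

\emph{Step 1. Every $a\in\mathcal U$ is regular.} Let $S$ be a smooth function touching $c_{a'}(\cdot,T(z))$ from above at $T_a(z)$. Let $\mathcal E$ be the energy of curves $\gamma:[0,1]\to\M$ for the metric dual to $2H_a$. By (T1) and Lemma \ref{L:comp}, the geodesic $\lambda\mapsto T_{\lambda a}(z)$ locally minimizes
\[
\varphi(\gamma(0))+\mathcal E(\gamma)+S(\gamma(1))
\]
among curves with free endpoints. The second variation $I$, which exists by (T2), is therefore nonnegative.

An element of $\Lambda$ annihilated by $d(\pi\Phi_a)$ corresponds to a Jacobi field $\xi$ with $\xi'(0)=\operatorname{Hess}\varphi\,\xi(0)$ and $\xi(1)=0$. Integration by parts gives $I(\xi,\zeta)=\langle\xi'(1),\zeta(1)\rangle$ for every field $\zeta$. In particular $I(\xi,\xi)=0$. As $I\ge0$, it follows that $I(\xi,\cdot)=0$. Hence $\xi'(1)=0$, and so $\xi=0$.

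\emph{Step 2. For $a\in\mathcal U$, the map $T_a$ is injective on $A_0$.} Suppose $T_a(z_1)=T_a(z_2)=w$, and put $y_i=T(z_i)$. By Lemma \ref{L:comp} and (T1),
\begin{align*}
\sum_ic_{(1,\nu)}(z_i,y_i)&=\sum_i\big[c_a(z_i,w)+c_{a'}(w,y_i)\big]\\
&\ge c_{(1,\nu)}(z_1,y_2)+c_{(1,\nu)}(z_2,y_1)\ge\sum_ic_{(1,\nu)}(z_i,y_i).
\end{align*}
So $w$ attains the minimum in Lemma \ref{L:comp}(i) for the pair $(z_1,y_2)$. Part (ii) of that lemma gives $\Phi_a(d\varphi(z_1))=\Phi_a(d\varphi(z_2))$, and thus $z_1=z_2$.

\emph{Step 3. An integral bound for $-\partial_th$.} We have $d(x,y)\le1.01$, and so $d(z,T(z))\le1.51$. In particular $X\le3$. For $a\in\mathcal U$,
\[
c_{(1,\nu)}(z,T_a(z))\le c_a(z,T_a(z))\le c_{(1,\nu)}(z,T(z)).
\]
The hypothesis on $\nu_0$ then gives $d(z,T_a(z))\le1.53$. Hence $T_a(A_0)$ lies in $\Omega=B(x,2)$, and $\Omega\subset B(y,4)$.

By (T2), $T_a|_{A_0}$ is differentiable at every point, with Jacobian $j(a)$. The area formula and Step 2 yield
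\begin{equation}\label{area}
\int j(a)\,d\alpha\le\frac{\mu(\Omega)}{\mu(A)}.
\end{equation}
By Fatou's lemma this remains true at the corners $a=(1,0)$ and $a=(0,\nu)$. At the other two corners, $j(0,0)=1$ and $j(1,\nu)=\mu(A')/\mu(A)$.

On $\mathcal U$ we have $-\partial_t\partial_s\ln j=-\partial_th\ge0$. Integrating over rectangles which exhaust $\mathcal U$, we obtain
\[
\Delta(z):=\iint_{\mathcal U}(-\partial_th)\,ds\,dt=\ln\frac{j(1,0)\,j(0,\nu)}{j(0,0)\,j(1,\nu)}.
\]
Jensen's inequality, \eqref{area}, and Proposition \ref{P:dbl} for balls of radius at most $4$ now give
\begin{equation}\label{Delta}
\int\Delta\,d\alpha\le\ln\frac{\mu(\Omega)^2}{\mu(A)\mu(A')}\le CD\ln\frac1\delta.
\end{equation}

\emph{Step 4. Conclusion.} Fix $\chi\in C_0^\infty((0,1))$ with $\int\chi^2=1$. For each $t\in(0,\nu)$,
\[
-\int_0^1\chi^2\Big(\partial_sh+\frac{h^2}m\Big)ds=\int_0^1\Big(2\chi\chi'h-\frac{\chi^2h^2}m\Big)ds\le m\int_0^1(\chi')^2ds.
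\]
Multiply \eqref{ric} by $\chi(s)^2$ and average over $\mathcal U$. Since $-\partial_th\ge0$, we find
\[
Y\le C\Big(m+\frac K\sigma+\frac{\sigma\Delta}\nu\Big).
\]
We integrate with respect to $\alpha$, use \eqref{Delta}, and optimize in $\sigma$:
\begin{equation}\label{meanY}
\int Y\,d\alpha\le C\Big(m+\sqrt{\frac{KD\ln(1/\delta)}\nu}\Big).
\end{equation}

Let $W(\nu)$ be the minimal cost of transporting $\alpha$ to $\alpha'$ for the cost $d_\nu^2$. The argument for \eqref{dnu} applies to $W$, with the map $T$ and its geodesics kept fixed. It shows that $W$ is locally Lipschitz and that $-W'(\nu)=\int Y\,d\alpha$ for a.e. $\nu$. Since $d_\nu\le d$, we also have $|W(\nu)-d_\nu(x,y)^2|\le C\delta$ for all $\nu\le\nu_0$. Integrating \eqref{meanY} over $(0,\nu_0)$ completes the proof.
\end{proof}

\begin{corollary}\label{C:gap}
Assume $\rho\le1/16$. If $(\ve,\tau)$ is admissible and $\nu=\nu(\tau)$, then $\theta\tau\le\ve^2$, and
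\[
0\le u-u_\nu\le C_1\frac{\ve^2\tau}m\qquad\text{on }\{u_\nu<\tfrac12\},
\]
where $C_1$ is an absolute constant which does not depend on $\ve_0$.
\end{corollary}

\begin{proof}
Since $D\ge m\ge1$, \eqref{adm} gives $\theta\tau\le\ve^2$. By \eqref{gap0}, Theorem \ref{T:gap} applies with $\nu_0=\nu$ when $\ve_0$ is small. Take $\delta=\ve^2\tau/m$, so that $\ln(1/\delta)\le2\ln\frac m{\ve\tau}$. From \eqref{par},
\[
m\nu=\theta\tau^3\le\frac\tau m\sqrt{\theta^2mD\tau},\qquad KD\nu\le\Big(\frac\tau m\Big)^2\theta^2mD\tau.
\]
By \eqref{adm}, each of the three terms in Theorem \ref{T:gap} is at most $2\ve^2\tau/m$. It remains to choose $x\in E$ to be $d_\nu$-nearest to $y$.
\end{proof}

\subsection{Summation over scales}

\begin{proof}[Proof of Theorem \ref{T:layer}]
Put $\ve_i=2^{-i}\ve$ and $\tau_i=32^{-i}\tau$, so that $s_i=\ve_i\tau_i/m$. Since $m/(\ve\tau)\ge64$, the logarithm in \eqref{adm} at most doubles from one index to the next. Hence every $(\ve_i,\tau_i)$ is admissible. Write
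\[
u_i=u_{\nu(\tau_i)},\qquad v_i(\lambda)=\mu(\{u_i<\lambda\}),\qquad\eta_i=C_1\ve_is_i.
\]
We take $\ve_0$ so small that $\eta_i\le s_i/2$. By Corollary \ref{C:gap},
\begin{equation}\label{close}
u_i\le u\le u_i+\eta_i\qquad\text{on }\{u_i<\tfrac12\}.
\end{equation}

By \eqref{lap}, Lemma \ref{L:level} applies to $u_i$ on $(\frac12-2s_i,\frac12]$ with $\gamma=1-C\ve_i$, and we have $s_im_\beta/\tau_i\le2\ve_i$. For small $\ve_0$ and a.e. $\lambda<\lambda'$ in this interval, we thus obtain
\begin{equation}\label{vi}
v_i'(\lambda)\le(1+C\ve_i)\frac{m_\beta}{\tau_i}v_i(\lambda),\qquad v_i'(\lambda')\le(1+C\ve_i)v_i'(\lambda).
\end{equation}

Let $q_i=s_i^{-1}\mu(\{\frac12-s_i\le u<\frac12\})$. We first estimate $q_0$. The first inequality in \eqref{vi}, together with \eqref{close}, gives
\[
v_0(\tfrac12)\le(1+C\ve)\,v_0(\tfrac12-\eta_0)\le(1+C\ve)\,\mu(E_1).
\]
Using both of them once more,
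\begin{equation}\label{q0}
q_0\le\frac{v_0(\frac12)-v_0(\frac12-s_0-\eta_0)}{s_0}\le(1+C\ve)\frac{m_\beta}\tau\,\mu(E_1).
\end{equation}

To compare $q_{i+1}$ with $q_i$, consider the intervals
\[
J=[\tfrac12-s_i,\tfrac12-\eta_i),\qquad J'=[\tfrac12-s_{i+1}-\eta_i,\tfrac12).
\]
By \eqref{close},
\[
\int_Jv_i'\le s_iq_i,\qquad s_{i+1}q_{i+1}\le\int_{J'}v_i'.
\]
The increasing affine map from $J$ onto $J'$ moves every point to the right. By the second inequality in \eqref{vi}, the mean of $v_i'$ over $J'$ is therefore at most $1+C\ve_i$ times its mean over $J$. Consequently
\[
q_{i+1}\le\frac{s_{i+1}+\eta_i}{s_{i+1}}\,(1+C\ve_i)\,\frac{s_i}{s_i-\eta_i}\,q_i\le(1+C\ve_i)\,q_i.
\]
Since $\sum\ve_i=2\ve$, we get $q_i\le(1+C\ve)q_0$ for all $i$. Together with \eqref{q0}, this proves the theorem.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:neg}]
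Suppose first that $K>0$. Let $V(r)=\mu(E_r)$. Put $r_0=\infty$ if $\rho_1\ge0$, and $r_0=1/(4\sqrt{|\rho_1|})$ otherwise. Fix $\beta$ and an admissible pair $(\ve,\tau)$, and set
\[
N=(1+C\ve)\frac{m_\beta}{\tau}.
\]
Here $C$ is the constant of Theorem \ref{T:layer}, and $m_\beta$ is computed with $\rho=0$ if $\rho_1\ge0$ and with $\rho=1/16$ otherwise.

By scaling, Theorem \ref{T:layer} gives, for every $r<r_0$,
\[
V(r)-V(r\sqrt{1-2s})\le NsV(r),\qquad s=s_0,s_1,\dots
\]
By the monotonicity of $V$, the same bound holds with $64N$ in place of $N$ for all $0<s\le s_0$. As $s_0$ does not depend on $r$, the function $V$ is locally Lipschitz on $(0,r_0)$. Letting $s=s_i\to0$, we find
\begin{equation}\label{ode}
rV'(r)\le NV(r)\qquad\text{for a.e. }r<r_0.
\end{equation}
For $\rho_1\ge0$ this is \eqref{mono}.

For $\rho_1<0$ we also apply \eqref{ode} to the compact sets $E'=\{d(\cdot,E)\le R\}$, $R>0$. Since $d$ is a length distance, $E'_r=E_{R+r}$. Hence $V$ is locally Lipschitz on $(0,\infty)$, and $V'\le N\max(1/r,1/r_0)V$ a.e. Integration gives the inequality of Theorem \ref{T:neg}.

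It remains to choose the parameters. Take
\[
\beta=m,\qquad\ve=\ve_0,\qquad\tau=\frac{c}{1+K^2mD\ln(2D)}.
\]
Then $\theta=K$. Since $m,K\le D$, the left-hand side of \eqref{adm} is at most $Cc(1+\ln(1/c))$, so $(\ve,\tau)$ is admissible for a small absolute $c$. The resulting exponent $N\le Cm/\tau$ satisfies \eqref{Nbound}.

For $\rho_1\ge0$, define $N(m,K)\ge m$ as the infimum of $N$ over all choices of $\beta$ and of admissible pairs. Then \eqref{mono} holds with this exponent as well. For fixed $m,\beta,\ve$, the pair $(\ve,1)$ is admissible once $K$ is small, so that
\[
\limsup_{K\to0}N(m,K)\le(1+C\ve)\Big(m+\frac\beta3\Big).
\]
Letting $\beta,\ve\to0$ shows that $N(m,K)\to m$. Inequality \eqref{dbl} is Proposition \ref{P:dbl} with $\rho=0$.

Finally, if $K=0$, the curvature-dimension inequality holds with every $K>0$, and we let $K\to0$ in the conclusions above.
\end{proof}

\section{Annular decay and perimeter of balls}

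For a set $F\subset\M$ of finite measure, let $P(F)$ be its horizontal perimeter. This is the infimum of $\liminf\int\sqrt{\Gamma(f_k)}\,d\mu$ over all sequences of $d$-Lipschitz functions $f_k$ which converge to $\mathbf 1_F$ in $L^1$.

\begin{corollary}
Under the hypotheses of Theorem \ref{T:main}, for every $x\in\M$, $r>0$ and $0<t<1$,
\[
\mu\big(B(x,r)\setminus B(x,(1-t)r)\big)\le Nt\,\mu(B(x,r)),\qquad P(B(x,r))\le\frac Nr\,\mu(B(x,r)).
\]
The same inequalities hold for the neighborhoods $E_r$ of any nonempty compact set.
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{mono} and $1-(1-t)^N\le Nt$. For the second, let
\[
f_t=\min\Big\{1,\frac{(r-d(\cdot,E))_+}{tr}\Big\}.
\]
Then $f_t\to\mathbf 1_{E_r}$ in $L^1$ as $t\to0$, and
\[
\int\sqrt{\Gamma(f_t)}\,d\mu\le\frac{\mu(E_r\setminus E_{(1-t)r})}{tr}\le\frac Nr\,\mu(E_r).\qedhere
\]
\end{proof}

\section{The size of the exponent}

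The Heisenberg group of dimension $2n+1$ satisfies CD$(0,\frac n2,1,2n)$, see \cite{BG}, so that $m=2n$ and $D=2n+6$. Its balls have volume proportional to $r^{2n+2}$. Hence one cannot take $N=m$ in general. The example also shows that, as a function of $D$, the doubling constant in \eqref{dbl} is optimal up to the value of $C$.

We have not determined the best exponent in \eqref{mono} when $K>0$. By \eqref{dbl}, inequality \eqref{bg} holds with $N=CD$ whenever $R\ge2r$. One would like such an exponent to work for all $R\ge r$. The bound \eqref{Nbound} falls short of this, and we leave the question open.

\begin{thebibliography}{BBGM}

\bibitem[AL]{AL} A. Agrachev and P. W. Y. Lee, \emph{Generalized Ricci curvature bounds for three dimensional contact subriemannian manifolds}, Math. Ann. 360 (2014).

\bibitem[BR]{BR} Z. Badreddine and L. Rifford, \emph{Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups}, Ann. Inst. Fourier 70 (2020).

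\bibitem[BT]{BT} G. Barles and A. Tourin, \emph{Commutation properties of semigroups for first-order Hamilton--Jacobi equations and application to multi-time equations}, Indiana Univ. Math. J. 50 (2001).

\bibitem[BBG]{BBG} F. Baudoin, M. Bonnefont and N. Garofalo, \emph{A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality}, Math. Ann. 358 (2014); arXiv:1007.1600.

\bibitem[BBGM]{BBGM} F. Baudoin, M. Bonnefont, N. Garofalo and I. H. Munive, \emph{Volume and distance comparison theorems for sub-Riemannian manifolds}, J. Funct. Anal. 267 (2014).

\bibitem[BG]{BG} F. Baudoin and N. Garofalo, \emph{Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries}, J. Eur. Math. Soc. 19 (2017).

\bibitem[BGKT]{BGKT} F. Baudoin, E. Grong, K. Kuwada and A. Thalmaier, \emph{Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations}, Calc. Var. Partial Differential Equations 58 (2019).

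\bibitem[BGRV]{BGRV} F. Baudoin, E. Grong, L. Rizzi and S. Vega-Molino, \emph{Comparison theorems on H-type sub-Riemannian manifolds}, arXiv:1909.03532.

\bibitem[BKW]{BKW} F. Baudoin, B. Kim and J. Wang, \emph{Transverse Weitzenb\"ock formulas and curvature dimension inequalities on Riemannian foliations with totally geodesic leaves}, arXiv:1408.0548.

\bibitem[BY1]{BY1} F. Baudoin and G. Yang, \emph{Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations}, arXiv:2601.02035.

\bibitem[BY2]{BY2} F. Baudoin and G. Yang, \emph{Li--Yau inequalities on Dirichlet spaces}, arXiv:2612.09973.

\bibitem[Bu]{Bu} S. M. Buckley, \emph{Is the maximal function of a Lipschitz function continuous?}, Ann. Acad. Sci. Fenn. Math. 24 (1999).

\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Liouville theorems for harmonic sections and applications}, Comm. Pure Appl. Math. 51 (1998).

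\bibitem[CMS]{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001).

\bibitem[J]{J} N. Juillet, \emph{Geometric inequalities and generalized Ricci bounds in the Heisenberg group}, Int. Math. Res. Not. (2009).

\bibitem[Kn]{Kn} M. Kneser, \emph{\"Uber den Rand von Parallelk\"orpern}, Math. Nachr. 5 (1951).

\bibitem[Lee]{Lee} P. W. Y. Lee, \emph{Ricci curvature lower bounds on Sasakian manifolds}, arXiv:1511.09381.

\bibitem[LLZ]{LLZ} P. W. Y. Lee, C. Li and I. Zelenko, \emph{Ricci curvature type lower bounds for sub-Riemannian structures on Sasakian manifolds}, arXiv:1304.2658.

\bibitem[Mc]{Mc} R. J. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. 11 (2001).

\bibitem[RS]{RS} L. Rizzi and G. Stefani, \emph{Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries}, J. Funct. Anal. 285 (2023).

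\bibitem[RZ]{RZ} L. Rizzi and Y. Zhang, \emph{A two-step ideal sub-Riemannian structure with no measure contraction properties}, arXiv:2609.29698.

\bibitem[Su]{Su} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973).

\bibitem[Z]{Z} M. Zavidovique, \emph{Weak KAM for commuting Hamiltonians}, Nonlinearity 23 (2010).

\end{thebibliography}

\end{document}
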